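\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\ind}{index}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\title[Maximal modification algebras have isolated singularities]{Maximal modification algebras in dimension three have isolated singularities}
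\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a normal Gorenstein domain whose maximal ideals all have height three. Iyama and Wemyss introduced the maximal modification algebras of $R$ as noncommutative minimal models, and conjectured that they have isolated singularities. We prove this conjecture, with no hypothesis on the characteristic or on the singularities of $R$.

The proof resolves a functor supported on a curve by a tower of approximations. If the tower does not close up, then its middle term enlarges the given modifying module. The same construction determines exactly which rings $R$ have a modification algebra with isolated singularities. When $R$ is complete local and $M$ is maximal modifying, the towers close up and define classes in $K_0^{sp}(\add M)$. We use these to show that $M$ has at least
\begin{align*}
1+\rank\Cl(R)+\sum_{\p}n_\p
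\end{align*}
non-isomorphic indecomposable summands. Here $\p$ runs through the singular curves, and $n_\p$ counts the non-free indecomposable Cohen--Macaulay modules of the transversal singularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a noetherian normal Gorenstein domain in which every maximal ideal has height three. Following \cite{IW1}, a non-zero reflexive $R$-module $M$ is \textit{modifying} if $\End_R(M)$ is a maximal Cohen--Macaulay $R$-module. It is \textit{maximal modifying} if, in addition, every reflexive $N$ for which $M\oplus N$ is modifying lies in $\add M$. In that case $\End_R(M)$ is called a \textit{maximal modification algebra}. An algebra $\Lambda=\End_R(M)$ has \textit{isolated singularities} if $\gldim\Lambda_\p=\dim R_\p$ for each non-maximal prime $\p$.

Maximal modification algebras are the noncommutative counterparts of $\mathbb{Q}$-factorial terminalizations. Terminal singularities of threefolds are isolated, and Iyama and Wemyss conjectured that the same holds on the noncommutative side, see \cite[Remark 2.15]{IW2}.

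{\bf Conjecture.} {\em Every maximal modification algebra of $R$ has isolated singularities.}

{\bf Previous results.}
The conjecture is clear if $R$ itself has isolated singularities. If $R$ has a noncommutative crepant resolution, then it follows from \cite[Proposition 1.13]{IW1}. Iyama and Wemyss proved it when $R$ has a projective crepant $\mathbb{Q}$-factorial model which has isolated hypersurface singularities and is derived equivalent to a ring, see \cite[Theorem 1.6]{IW2}. This covers the complex threefolds whose $\mathbb{Q}$-factorial terminalizations have fibres of dimension at most one, see \cite[Theorem 1.9]{IW2}.

In these results isolatedness is inherited from a model which is known in advance. Such a model need not exist: it forces $R$ to have rational singularities, and even a crepant resolution may fail to be derived equivalent to a ring, see \cite[Section 2]{VdB}. Recent work on maximal modifying modules includes \cite{HH} for isolated singularities, \cite{T} for the rings $uv=f$, and \cite{Hi} for an equivariant theory. To our knowledge, the general case of the conjecture has remained open.

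{\bf Towers of approximations.}
Our approach has a parallel in Fedele's computation of the Grothendieck group of a triangulated category from a cluster tilting subcategory $\mathcal{T}$, see \cite{F}. There, each simple functor on $\mathcal{T}$ is resolved by a tower of approximations whose terms lie in $\mathcal{T}$. The alternating sum of the terms is a class $\theta$ in the split Grothendieck group $K_0^{sp}(\mathcal{T})$, and these classes are combined with the index of \cite{P,J}.

For a modifying module $M$, the corresponding towers need not close up in $\add M$. We exploit this failure. For a suitable functor $B$ on $\add M$ supported on a curve, we construct a complex $M^n\rightarrow N\rightarrow M$ which resolves $B$, and we show that $M\oplus N$ is again modifying. So maximality forces the tower to close up. At the generic point of the curve, this is the conjecture.

{\bf Theorem A.}
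{\em Let $M$ be modifying and let $\p$ be a prime of height two such that $\End_R(M)_\p$ has infinite global dimension. Then there is a reflexive module $N$ such that $M\oplus N$ is modifying and $N_\p\notin\add M_\p$. In particular, every maximal modification algebra of $R$ has isolated singularities.}

This removes the isolatedness hypothesis from two criteria in \cite[Proposition 2.14 and Theorem 2.11]{IW2}.

{\bf Corollary B.}
{\em
\begin{enumerate}[label=\textup{(\alph*)}]
\item A modifying module $M$ is maximal modifying if and only if $\Lambda=\End_R(M)$ has isolated singularities and every Cohen--Macaulay $\Lambda$-module $X$ with $\Ext^1_\Lambda(X,X)=0$ is projective.
\item Let $R$ be finitely generated over a field and locally a hypersurface. Then the module $R$ is maximal modifying if and only if $R$ is $\mathbb{Q}$-factorial with isolated singularities.
\end{enumerate}
}

{\bf Removing curves of singularities.}
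Theorem A does not assume that a maximal modifying module exists, and it can be iterated. We say that $R_\p$ has \textit{finite Cohen--Macaulay type} if its category of Cohen--Macaulay modules has an additive generator.

{\bf Theorem C.}
{\em The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a modifying module $M$ such that $\End_R(M)$ has isolated singularities.
\item Every modifying module is a direct summand of such an $M$.
\item There are only finitely many primes $\p$ of height two with $R_\p$ singular, and each such $R_\p$ has finite Cohen--Macaulay type.
\end{enumerate}
In particular, \textup{(iii)} holds whenever $R$ has a maximal modifying module.}

{\bf Grothendieck groups.}
Suppose that $R$ is complete local and has a maximal modifying module $M$. For each of the finitely many singular primes $\p$ of height two, let $T_\p$ be the completion of $R_\p$. It has a finite number $n_\p$ of non-free indecomposable Cohen--Macaulay modules, so
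\begin{align*}
G_\p:=K_0^{sp}(\CM T_\p)/\mathbb{Z}[T_\p]\cong\mathbb{Z}^{n_\p}.
\end{align*}
For a reflexive module $L$, set
\begin{align*}
\varphi(L):=\big(\rank L,\ \det L,\ ([L\otimes_RT_\p])_\p\big)\in\mathbb{Z}\oplus\Cl(R)\oplus\bigoplus_\p G_\p.
\end{align*}

{\bf Theorem D.}
{\em The homomorphism
\begin{align*}
\varphi:K_0^{sp}(\add M)\longrightarrow\mathbb{Z}\oplus\Cl(R)\oplus\bigoplus_\p G_\p
\end{align*}
has finite cokernel. Hence $M$ has at least $1+\rank\Cl(R)+\sum_\p n_\p$ non-isomorphic indecomposable direct summands.}

We end with two examples. The first is a quartic cone which has no maximal modifying module. The second shows that the bound in Theorem D is attained by singularities of type $cA$.

Section \ref{section_setup} fixes notation and collects standard facts. Section \ref{section_towers} constructs the tower of a functor supported on a curve. Section \ref{section_A} chooses the functor and proves Theorem A and Corollary B. Theorems C and D are proved in Sections \ref{section_C} and \ref{section_D}, and the examples occupy Sections \ref{section_eg1} and \ref{section_eg2}.

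\section{Setup and definitions}\label{section_setup}

Modules are finitely generated right modules unless stated otherwise, and Cohen--Macaulay means maximal Cohen--Macaulay. A module over a module-finite algebra is called Cohen--Macaulay, or reflexive, if it is so over the commutative base ring. We write $\CM A$ for the category of Cohen--Macaulay $A$-modules. Statement numbers in \cite{IW1} and \cite{IW2} refer to the arXiv versions.

\begin{setup}\label{setup_main}
Let $R$ be as in the introduction, let $M$ be a modifying $R$-module, and set $\Lambda:=\End_R(M)$.
\end{setup}

\begin{lemma}\label{lemma_facts}
Let $A$ be a normal Gorenstein domain and $U$ a non-zero reflexive $A$-module such that $\Delta:=\End_A(U)$ is Cohen--Macaulay.
\begin{enumerate}[label=(\alph*)]
\item The functor $\Hom_A(U,-)$ is an equivalence from reflexive $A$-modules to reflexive $\Delta$-modules. It identifies $\add U$ with the projective $\Delta$-modules.
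\item For each $\Delta$-module $X$ and each $i\geq0$, there is an isomorphism of left $\Delta$-modules $\Ext^i_\Delta(X,\Delta)\cong\Ext^i_A(X,A)$. Hence $X$ is Cohen--Macaulay if and only if $\Ext^{>0}_\Delta(X,\Delta)=0$, and then $\Hom_\Delta(X,\Delta)$ is Cohen--Macaulay over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 2.5]{IW1}. By \cite[Proposition 2.4(3)]{IR}, we have $\Delta\cong\Hom_A(\Delta,A)$ as bimodules. So $\Hom_\Delta(-,\Delta)\cong\Hom_A(-,A)$. As $\Ext^{>0}_A(\Delta,A)=0$, a projective resolution of $X$ over $\Delta$ computes $\Ext^i_A(X,A)$. This gives (b).
\end{proof}

\begin{remark}\label{remark_completion}
The bimodule isomorphism in the proof is preserved by localization and completion. So (b) also holds over the completion of a localization of $A$, whether or not that completion is normal.
\end{remark}

The following is due to Auslander, see \cite{A}. We recall the argument.

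\begin{lemma}\label{lemma_dim2}
In Lemma \ref{lemma_facts}, let $A$ be local of dimension two. The following are equivalent: (a) $\gldim\Delta=2$; (b) $\gldim\Delta<\infty$; (c) every Cohen--Macaulay $\Delta$-module is projective; (d) $\add U=\CM A$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). A module $X$ of finite projective dimension with $\Ext^{>0}_\Delta(X,\Delta)=0$ is projective, so (b) implies (c). Second syzygies are Cohen--Macaulay, and $\Ext^2_\Delta(S,\Delta)\neq0$ for a simple module $S$, so (c) implies (a). In dimension two, reflexive and Cohen--Macaulay modules coincide, so (c) and (d) are equivalent by Lemma \ref{lemma_facts}(a).
\end{proof}

\begin{remark}\label{remark_height1}
If $\q$ has height at most one, then $R_\q$ is regular and $M_\q$ is free, so $\Lambda_\q$ is a matrix algebra over $R_\q$. Hence $\Lambda$ has isolated singularities if and only if $\gldim\Lambda_\p<\infty$ for all $\p$ of height two.
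\end{remark}

The next lemma is one direction of the criterion \cite[Theorem 4.8(1)]{IW1}.

\begin{lemma}\label{lemma_criterion}
Let $E$ be a Cohen--Macaulay $\Lambda$-module such that no maximal ideal of $R$ is associated to $\Ext^1_\Lambda(E,E)$. Let $N$ be the reflexive $R$-module with $\Hom_R(M,N)\cong E$. Then $M\oplus N$ is modifying.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_facts}(a), as $R$-modules we have
\begin{align*}
\End_R(M\oplus N)\cong\Lambda\oplus E\oplus\Hom_\Lambda(E,\Lambda)\oplus\End_\Lambda(E).
\end{align*}
The first three summands are Cohen--Macaulay. For the fourth, take $0\rightarrow K\rightarrow P\rightarrow E\rightarrow0$ with $P$ projective. This gives exact sequences
\begin{align*}
&0\rightarrow\End_\Lambda(E)\rightarrow\Hom_\Lambda(P,E)\rightarrow C\rightarrow0,\\
&0\rightarrow C\rightarrow\Hom_\Lambda(K,E)\rightarrow\Ext^1_\Lambda(E,E)\rightarrow0.
\end{align*}
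Localize at a maximal ideal. The module $\Hom_\Lambda(K,E)$ is the kernel of a map between finite sums of copies of $E$, so it has depth at least two. By assumption $\Ext^1_\Lambda(E,E)$ is zero or has positive depth. Hence $C$ has depth at least two. Since $\Hom_\Lambda(P,E)$ is Cohen--Macaulay, so is $\End_\Lambda(E)$.
\end{proof}

\section{Towers along curves}\label{section_towers}

\begin{setup}\label{setup_I}
Let $\p$ be a prime of $R$ of height two. Let $I\subseteq\Lambda$ be a two-sided ideal such that $B:=\Lambda/I$ satisfies $\Ass_RB=\{\p\}$, and let $\rho:\Lambda\rightarrow B$ be the projection. Set
\begin{align*}
W:=\Ext^1_\Lambda(I,\Lambda)\cong\Ext^2_\Lambda(B,\Lambda).
\end{align*}
\end{setup}

\begin{lemma}\label{lemma_W}
We have $\Ext^i_\Lambda(B,\Lambda)=0$ for $i\neq2$. The left $\Lambda$-module $W$ satisfies $IW=0$ and $\Ass_RW\subseteq\{\p\}$.
\end{lemma}

\begin{proof}
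By Lemma \ref{lemma_facts}(b), we may compute with $\Ext^i_R(B,R)$. At each maximal ideal containing $\p$, the module $B$ has dimension one and depth one. Local duality gives the first claim. The left action of $\Lambda$ on $W\cong\Ext^2_R(B,R)$ is induced by the right action on $B$, so $IW=0$.

Let $x\in R\setminus\p$. Then $x$ acts injectively on $B$, and $B/xB$ has finite length. So $\Ext^2_R(B/xB,R)=0$, and $x$ acts injectively on $W$. Since $W$ is supported on the closure of $\p$, the last claim follows.
\end{proof}

\begin{defn}\label{defn_tower}
Choose generators $w_1,\dots,w_n$ of $W$. They define an extension
\begin{align}\label{eqn_extension}
0\rightarrow\Lambda^n\xrightarrow{\iota}E\xrightarrow{\pi}I\rightarrow0
\end{align}
whose connecting map $\delta:\Hom_\Lambda(\Lambda^n,\Lambda)\rightarrow W$ is surjective. Splicing with $I\subseteq\Lambda$ gives an exact sequence
\begin{align}\label{eqn_tower}
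0\rightarrow\Lambda^n\rightarrow E\rightarrow\Lambda\xrightarrow{\rho}B\rightarrow0,
\end{align}
which we call a \textit{tower} of $B$.
\end{defn}

\begin{lemma}\label{lemma_E_CM}
The module $E$ is Cohen--Macaulay. Hence (\ref{eqn_tower}) is obtained by applying $\Hom_R(M,-)$ to a complex $M^n\rightarrow N\rightarrow M$ of reflexive $R$-modules.
\end{lemma}

\begin{proof}
Since $\delta$ is surjective, $\Ext^1_\Lambda(E,\Lambda)=0$. For $i\geq2$ we have
\begin{align*}
\Ext^i_\Lambda(E,\Lambda)\cong\Ext^i_\Lambda(I,\Lambda)\cong\Ext^{i+1}_\Lambda(B,\Lambda)=0.
\end{align*}
Now apply Lemma \ref{lemma_facts}.
\end{proof}

\begin{remark}
The sequence (\ref{eqn_extension}) is a Cohen--Macaulay approximation of $I$ in the sense of \cite{AB}, obtained by Serre's method of killing $\Ext^1$ of an ideal of codimension two. If $M=R$ and $I=\p$, then at $\p$ the tower is Auslander's fundamental sequence \cite{A}, up to free summands.
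\end{remark}

The next proposition places the self-extensions of $E$ between two modules which have no associated prime other than $\p$.

\begin{proposition}\label{prop_sequence}
There is an exact sequence of $R$-modules
\begin{align*}
\Hom_\Lambda(I,B)\xrightarrow{\beta}\Ext^1_\Lambda(E,E)\xrightarrow{\alpha}W.
\end{align*}
A map $f:I\rightarrow B$ lies in the kernel of $\beta$ if and only if $f\pi=\rho h$ for some $h\in\Hom_\Lambda(E,\Lambda)$.
\end{proposition}

\begin{proof}
We have $\Ext^{1}_\Lambda(E,\Lambda)=\Ext^2_\Lambda(E,\Lambda)=0$. Apply $\Hom_\Lambda(E,-)$ to (\ref{eqn_extension}) and to $0\rightarrow I\rightarrow\Lambda\rightarrow B\rightarrow0$. This gives
\begin{align}\label{eqn_ext}
\Ext^1_\Lambda(E,E)\cong\Ext^1_\Lambda(E,I)\cong\Hom_\Lambda(E,B)\big/\rho\Hom_\Lambda(E,\Lambda).
\end{align}
Define $\beta(f)$ to be the class of $f\pi$. Its kernel is as stated.

The map $\delta$ is left $\Lambda$-linear and $IW=0$. So $\delta$ vanishes on $I\cdot\Hom_\Lambda(\Lambda^n,\Lambda)=\Hom_\Lambda(\Lambda^n,I)$. For $g\in\Hom_\Lambda(E,B)$, choose $u:\Lambda^n\rightarrow\Lambda$ with $\rho u=g\iota$, and set $\alpha(g):=\delta(u)$. By what we have just seen, this does not depend on $u$. If $g=\rho h$, then we can take $u=h\iota$, and $\delta(h\iota)=0$. So $\alpha$ is defined on the quotient in (\ref{eqn_ext}). If $g=f\pi$, then we can take $u=0$, so $\alpha\beta=0$.

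Conversely, suppose that $\alpha(g)=0$. Then $\delta(u)=0$, so $u=h\iota$ for some $h:E\rightarrow\Lambda$. Hence $(g-\rho h)\iota=0$, and $g-\rho h=f\pi$ for some $f:I\rightarrow B$. So the class of $g$ is $\beta(f)$.
\end{proof}

\section{$\Lambda$ at the generic point of a curve}\label{section_A}

We now choose $I$ so that the map $\beta$ is injective.

\begin{setup}\label{setup_Sigma}
Let $\p$ be a prime of height two and $T$ the completion of $R_\p$. Write $\widehat{X}:=X\otimes_RT$, and set $\Gamma:=\widehat{\Lambda}$. Since $T$ is complete, $\Gamma$-modules satisfy the Krull--Schmidt theorem.

Let $\mathcal{P}$ be a non-empty set of isomorphism classes of indecomposable projective $\Gamma$-modules. Assume that
\begin{align}\label{eqn_admissible}
\begin{gathered}
\text{the completion of some Cohen--Macaulay $\Lambda_\p$-module}\\
\text{has an indecomposable summand $X_0\notin\mathcal{P}$.}
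\end{gathered}
\end{align}
Let $\mathcal{X}$ be the class of Cohen--Macaulay $\Gamma$-modules with no summand in $\mathcal{P}$. Let $J\subseteq\Gamma$ be the \textit{trace ideal} of $\mathcal{X}$, that is, the sum of the images of all maps $X\rightarrow\Gamma$ with $X\in\mathcal{X}$. It is a two-sided ideal.
\end{setup}

\begin{lemma}\label{lemma_radical}
Let $X\in\mathcal{X}$ and let $Q$ be a finite direct sum of modules in $\mathcal{P}$. Then every map $X\rightarrow Q$ has image in $Q\rad\Gamma$.
\end{lemma}

\begin{proof}
We may assume $Q\in\mathcal{P}$. Then $Q\rad\Gamma$ is the only maximal submodule of $Q$. A map whose image is not contained in it is surjective, so it splits. This contradicts $X\in\mathcal{X}$.
\end{proof}

\begin{lemma}\label{lemma_colength}
The module $\Gamma/J$ is non-zero and has finite length over $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_radical}, the ideal $J$ does not surject onto a summand of $\Gamma$ which lies in $\mathcal{P}$. So $J\neq\Gamma$.

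A non-maximal prime $\q$ of $T$ contracts to a prime of $R$ of height at most one, and there $R$ is regular. Hence $\Gamma_\q$ is a matrix algebra over $T_\q$, and the module $X_0$ from (\ref{eqn_admissible}) is locally free on the punctured spectrum of $T$. The punctured spectrum is connected, because $T$ has depth two, see \cite{H}. As $X_0$ is non-zero and Cohen--Macaulay, its rank there is positive everywhere. By Morita equivalence, $(X_0)_\q$ is then a generator for $\Gamma_\q$. Since $X_0\in\mathcal{X}$ and traces commute with localization, $J_\q=\Gamma_\q$.
\end{proof}

\begin{defn}\label{defn_I}
Let $I\subseteq\Lambda$ be the inverse image of $J$, and let $B:=\Lambda/I$. By Lemma \ref{lemma_colength}, the map $\Lambda_\p\rightarrow\Gamma/J$ is surjective. So $B$ embeds into $B_\p\cong\Gamma/J$. Hence $\Ass_RB=\{\p\}$ and $\widehat{I}=J$, and we are in Setup \ref{setup_I}. We fix a tower (\ref{eqn_tower}) of $B$, and let $N$ be as in Lemma \ref{lemma_E_CM}.
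\end{defn}

\begin{lemma}\label{lemma_onto}
Write $\widehat{E}=E'\oplus Q$, where $E'\in\mathcal{X}$ and $Q$ is a direct sum of modules in $\mathcal{P}$. Then $\widehat{\pi}(E')=J$. In particular, $E'\neq0$.
\end{lemma}

\begin{proof}
Let $X\in\mathcal{X}$ and $g:X\rightarrow\Gamma$. The image of $g$ lies in $J$. By Remark \ref{remark_completion} we have $\Ext^1_\Gamma(X,\Gamma^n)=0$, so $g$ lifts through $\widehat{\pi}:E'\oplus Q\rightarrow J$. By Lemma \ref{lemma_radical}, the component of the lift in $Q$ has image in $Q\rad\Gamma$. Hence
\begin{align*}
g(X)\subseteq\widehat{\pi}(E')+\widehat{\pi}(Q)\rad\Gamma\subseteq\widehat{\pi}(E')+J\rad\Gamma.
\end{align*}
Summing over all $g$ gives $J=\widehat{\pi}(E')+J\rad\Gamma$, and Nakayama's lemma gives $J=\widehat{\pi}(E')$. Finally, $J\neq0$ by Lemma \ref{lemma_colength}.
\end{proof}

\begin{proposition}\label{prop_main}
The module $M\oplus N$ is modifying. Moreover, $\Hom_R(M,N)\otimes_RT$ has an indecomposable summand which is not in $\mathcal{P}$.
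\end{proposition}

\begin{proof}
We first show that $\beta$ is injective. Let $f:I\rightarrow B$ satisfy $f\pi=\rho h$ with $h:E\rightarrow\Lambda$. Since $E'\in\mathcal{X}$, the definition of $J$ gives $\widehat{h}(E')\subseteq J$. By Lemma \ref{lemma_onto},
\begin{align*}
\widehat{f}(J)=\widehat{f}\,\widehat{\pi}(E')=\widehat{\rho}\,\widehat{h}(E')=0.
\end{align*}
So $\widehat{f}=0$. Since $B$ embeds into $\widehat{B}$, it follows that $f=0$.

Proposition \ref{prop_sequence} now gives an exact sequence
\begin{align*}
0\rightarrow\Hom_\Lambda(I,B)\rightarrow\Ext^1_\Lambda(E,E)\rightarrow W.
\end{align*}
The left hand term embeds into a finite sum of copies of $B$, and $\Ass_RW\subseteq\{\p\}$ by Lemma \ref{lemma_W}. Hence $\Ass_R\Ext^1_\Lambda(E,E)\subseteq\{\p\}$. The prime $\p$ is not maximal, so $M\oplus N$ is modifying by Lemmas \ref{lemma_criterion} and \ref{lemma_E_CM}. The last claim says that $E'\neq0$.
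\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lemma_dim2}, there is a non-projective Cohen--Macaulay $\Lambda_\p$-module. Its completion is not projective either. So (\ref{eqn_admissible}) holds when $\mathcal{P}$ is the set of all indecomposable projective $\Gamma$-modules.

Proposition \ref{prop_main} gives a reflexive module $N$ such that $M\oplus N$ is modifying and $\Hom_R(M,N)\otimes_RT$ is not projective. Hence
\begin{align}\label{eqn_new}
\widehat{N}\notin\add\widehat{M}.
\end{align}
In particular $N_\p\notin\add M_\p$ and $N\notin\add M$, so $M$ is not maximal modifying.

Consequently, if $M$ is maximal modifying, then $\gldim\Lambda_\p<\infty$ for every $\p$ of height two. By Remark \ref{remark_height1}, the algebra $\Lambda$ has isolated singularities.
\end{proof}

\begin{proof}[Proof of Corollary B]
Suppose that $\Lambda$ has isolated singularities. Then \cite[Proposition 2.14]{IW2} states that $M$ is maximal modifying if and only if the stable category of Cohen--Macaulay $\Lambda$-modules has no non-zero rigid object. Together with Theorem A, this gives (a).

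Suppose that $R$ is as in (b) and has isolated singularities. Then \cite[Theorem 2.11]{IW2} states that $R$ is a maximal modifying module if and only if it is $\mathbb{Q}$-factorial. Together with Theorem A for $M=R$, this gives (b).
\end{proof}

\section{$R$ of finite Cohen--Macaulay type in codimension two}\label{section_C}

\begin{proof}[Proof of Theorem C]
The module $R$ is modifying, so (ii) implies (i).

Assume (i). By Lemma \ref{lemma_dim2}, we have $\CM R_\p=\add M_\p$ for every $\p$ of height two. So $R_\p$ has finite Cohen--Macaulay type, and it is regular if $M_\p$ is free. The non-free locus of $M$ is closed and contains no prime of height at most one. It therefore contains only finitely many primes of height two. This proves (iii).

Assume (iii). Let $\p_1,\dots,\p_r$ be the singular primes of height two, and let $U_i$ be an additive generator of $\CM R_{\p_i}$. For a modifying module $M$, let $s_i(M)$ be the number of non-isomorphic indecomposable summands of the completion of $M_{\p_i}$. All of these are summands of the completion of $U_i$. So $s(M):=\sum_is_i(M)$ is bounded independently of $M$.

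Suppose that $\End_R(M)$ does not have isolated singularities. Then it has infinite global dimension at a prime of height two. This prime is one of the $\p_i$, since $M$ is free at the others. The module $N$ from Theorem A satisfies $s(M\oplus N)>s(M)$, by (\ref{eqn_new}). So after finitely many such steps we reach a modifying module whose endomorphism algebra has isolated singularities. This proves (ii).

The final statement follows from Theorem A.
\end{proof}

\begin{remark}
The module produced in (ii) need not be maximal modifying. For instance, if $R$ has isolated singularities, then $M=R$ already satisfies (i). We make no claim that (iii) is sufficient for the existence of a maximal modifying module.
\end{remark}

\section{The case when $R$ is complete and $M$ is maximal modifying}\label{section_D}

\begin{setup}
Let $R$ be complete local and $M$ maximal modifying. Let $\p$ be a singular prime of height two, and use the notation $T=T_\p$ and $\Gamma$ from Setup \ref{setup_Sigma}.
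\end{setup}

Since $R$ is excellent, $T$ is normal. By Theorem A we have $\gldim\Gamma=\gldim\Lambda_\p=2$. So $\CM T=\add\widehat{M}$ by Lemma \ref{lemma_dim2}, and $n_\p$ is finite.

We identify $\CM T$ with the category of projective $\Gamma$-modules. For $U\in\CM T$ indecomposable, let $S_U$ be the simple top of $\Hom_T(\widehat{M},U)$. For a $\Gamma$-module $S$ of finite length, let $\theta_\p(S)\in G_\p$ be the alternating sum of a finite projective resolution of $S$. This is additive on short exact sequences.

The next lemma is a form of the theorem of Butler and Auslander--Reiten on relations for Grothendieck groups, see \cite[Chapter 13]{Y}.

\begin{lemma}\label{lemma_finite_index}
The elements $\theta_\p(S_U)$, for $U$ indecomposable and not free, generate a subgroup $H_\p$ of finite index in $G_\p$.
\end{lemma}

\begin{proof}
Let $0\rightarrow X\rightarrow Y\rightarrow Z\rightarrow0$ be exact in $\CM T$, and let $C$ be the cokernel of $\Hom_T(\widehat{M},Y)\rightarrow\Hom_T(\widehat{M},Z)$. It embeds into $\Ext^1_T(\widehat{M},X)$, so it has finite length. Every map $T\rightarrow Z$ lifts to $Y$, so $S_T$ is not a composition factor of $C$. Hence $[X]-[Y]+[Z]=\theta_\p(C)$ lies in $H_\p$.

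It follows that $G_\p/H_\p$ is a quotient of $G_0(T)/\mathbb{Z}[T]$. Here $G_0(T)$ is the Grothendieck group of all $T$-modules, which agrees with that of the exact category $\CM T$.

Let $k$ be the residue field of $T$. The quotient of $G_0(T)$ by $[T]$ and $[k]$ is $\Cl(T)$, see \cite[Chapter VII, \S4]{Bou}. This group is finite, because reflexive modules of rank one are indecomposable objects of $\CM T$. The class $[k]$ is torsion: if $\q$ is a prime of height one and $x\notin\q$ is a non-unit, then $T/(\q,x)$ has class zero and positive finite length. So $G_0(T)/\mathbb{Z}[T]$ is finite.
\end{proof}

Each of these local classes has a multiple which comes from a closed tower over $R$.

\begin{lemma}\label{lemma_theta}
Let $U\in\CM T$ be indecomposable and not free. There are an element $\theta_{\p,U}\in K_0^{sp}(\add M)$ and an integer $\ell>0$ such that $\varphi(\theta_{\p,U})$ has component $\ell\,\theta_\p(S_U)$ in $G_\p$, and all its other components are zero.
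\end{lemma}

\begin{proof}
Let $\mathcal{P}$ consist of the single module $\Hom_T(\widehat{M},U)$. Condition (\ref{eqn_admissible}) holds, because $\Hom_T(\widehat{M},T)$ is a summand of $\Gamma$ which is not in $\mathcal{P}$. Let $B$ and $M^n\rightarrow N\rightarrow M$ be as in Definition \ref{defn_I}. By Proposition \ref{prop_main} and the maximality of $M$, we have $N\in\add M$. Set
\begin{align*}
\theta_{\p,U}:=[M]-[N]+[M^n].
\end{align*}
Let $\q\neq\p$ be a non-maximal prime. Then $B_\q=0$, so the tower splits at $\q$, and $0\rightarrow M_\q^n\rightarrow N_\q\rightarrow M_\q\rightarrow0$ is split exact. Hence the rank and the determinant of $\theta_{\p,U}$ vanish, and so do its components in $G_\q$ for $\q\neq\p$.

The completion of the tower at $\p$ is a projective resolution of $\Gamma/J$. So the component in $G_\p$ is $\theta_\p(\Gamma/J)$. The ideal $J$ contains the trace of every indecomposable projective module outside $\mathcal{P}$. Hence every composition factor of $\Gamma/J$ is $S_U$, and we can take $\ell$ to be the length of $\Gamma/J$ over $\Gamma$.
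\end{proof}

\begin{defn}
Let $L$ be a modifying module. By \cite[Theorem 1.16(1)]{IW1}, the $\Lambda$-module $\Hom_R(M,L)$ has projective dimension at most one. So there is a complex $M_1\rightarrow M_0\rightarrow L$, with $M_0,M_1\in\add M$, which $\Hom_R(M,-)$ sends to a short exact sequence. The \textit{index} of $L$ is
\begin{align*}
\ind_M(L):=[M_0]-[M_1]\in K_0^{sp}(\add M).
\end{align*}
It is well defined by Schanuel's lemma.
\end{defn}

\begin{lemma}\label{lemma_index}
For every modifying module $L$, we have $\varphi(\ind_M(L))=\varphi(L)$.
\end{lemma}

\begin{proof}
Let $\q$ be a non-maximal prime. The module $\Hom_R(M,L)_\q$ is reflexive, hence Cohen--Macaulay. It is projective by Theorem A, Lemma \ref{lemma_dim2} and Remark \ref{remark_height1}. So $0\rightarrow M_1\rightarrow M_0\rightarrow L\rightarrow0$ is split exact at $\q$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem D]
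A reflexive module $L$ of rank one is modifying, since $\End_R(L)=R$. The pairs $(1,[L])$ generate $\mathbb{Z}\oplus\Cl(R)$. So by Lemma \ref{lemma_index}, the image of $\varphi$ projects onto $\mathbb{Z}\oplus\Cl(R)$. By Lemmas \ref{lemma_finite_index} and \ref{lemma_theta}, the image also contains a subgroup of finite index in $\bigoplus_\p G_\p$. Hence the cokernel is finite.

The group $K_0^{sp}(\add M)$ is free on the isomorphism classes of indecomposable summands of $M$. Comparing ranks gives the bound.
\end{proof}

\section{A quartic cone with no maximal modifying module}\label{section_eg1}

Let
\begin{align*}
F:=t(x^3+y^3+z^3)+x^4+y^4+z^4
\end{align*}
and $R:=\mathbb{C}[x,y,z,t]/(F)$. At a singular point, each of $x,y,z$ equals $0$ or $-3t/4$, and $x^3+y^3+z^3=0$. So the singular locus is the line defined by $\p=(x,y,z)$, and $R$ is a normal Gorenstein domain.

\begin{proposition}
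No modifying $R$-module has an endomorphism algebra with isolated singularities. In particular, $R$ has no maximal modifying module.
\end{proposition}

\begin{proof}
The completion of $R_\p$ is $T=\mathbb{C}(t)[[x,y,z]]/(F)$, which is normal. If such a module existed, then $T$ would have only finitely many indecomposable Cohen--Macaulay modules, by Lemma \ref{lemma_dim2}. By a theorem of Buchweitz, Greuel and Schreyer, there would then be only finitely many proper ideals $\mathfrak{a}\subset\mathbb{C}(t)[[x,y,z]]$ with $F\in\mathfrak{a}^2$, see \cite{BGS} or \cite[Theorem 9.2]{LW}.

However, let $l_1,l_2$ be linear forms defining a complex point of the plane curve $x^3+y^3+z^3=0$, and let $\mathfrak{a}:=(l_1,l_2)+(x,y,z)^2$. Then
\begin{align*}
F\in(l_1,l_2)(x,y,z)^2+(x,y,z)^4\subseteq\mathfrak{a}^2.
\end{align*}
Distinct points give distinct ideals, which is a contradiction. The last claim follows from Theorem A.
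\end{proof}

\section{Singularities of type $cA$}\label{section_eg2}

Let $f_1,\dots,f_r$ be polynomials which are irreducible and pairwise non-associate in $\mathbb{C}[[x,y]]$. Let $a_1,\dots,a_r$ be positive integers, and set
\begin{align*}
R:=\mathbb{C}[[u,v,x,y]]/(uv-f_1^{a_1}\cdots f_r^{a_r}).
\end{align*}
The singular primes of height two are $\p_i=(u,v,f_i)$ for $a_i\geq2$. The transversal singularity at $\p_i$ is $uv=w^{a_i}$, so $n_{\p_i}=a_i-1$.

Take $M=R$ and $\p=\p_i$ in Theorem A. The ideals $(u,f_i)$ and $(v,f_i)$ are Cohen--Macaulay, are not free at $\p_i$, and have sum $\p_i$ and intersection $(f_i)$. So $I=\p_i$, and a tower of $R/\p_i$ is
\begin{align*}
0\rightarrow R\rightarrow(u,f_i)\oplus(v,f_i)\rightarrow R\rightarrow R/\p_i\rightarrow0.
\end{align*}
Thus the first step of the construction adds the two ideals $(u,f_i)$ and $(v,f_i)$.

By \cite[Theorem 1.7]{IW2}, the ring $R$ has a maximal modifying module which is a sum of $a_1+\dots+a_r$ ideals. By \cite{IW3}, we have $\Cl(R)\cong\mathbb{Z}^r/\mathbb{Z}(a_1,\dots,a_r)$, which has rank $r-1$. Hence
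\begin{align*}
1+\rank\Cl(R)+\sum_\p n_\p=1+(r-1)+\sum_{i=1}^r(a_i-1)=a_1+\dots+a_r,
\end{align*}
and equality holds in Theorem D.

\begin{thebibliography}{BGS}

\bibitem[A]{A} M. Auslander, \textit{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, \textit{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[Bou]{Bou} N. Bourbaki, \textit{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \textit{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem[F]{F} F. Fedele, \textit{Grothendieck groups of triangulated categories via cluster tilting subcategories}, Nagoya Math. J. \textbf{244} (2021).

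\bibitem[HH]{HH} W. Hara and Y. Hirano, \textit{Stability conditions on noncommutative crepant resolutions of 3-dimensional isolated singularities}, arXiv:2603.04858.

\bibitem[H]{H} R. Hartshorne, \textit{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Hi]{Hi} Y. Hirano, \textit{Equivariant noncommutative crepant resolutions and $G$-maximal modifying modules}, arXiv:2610.11708.

\bibitem[IR]{IR} O. Iyama and I. Reiten, \textit{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[IW1]{IW1} O. Iyama and M. Wemyss, \textit{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014), 521--586; arXiv:1007.1296.

\bibitem[IW2]{IW2} O. Iyama and M. Wemyss, \textit{Singular derived categories of $\mathbb{Q}$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014), 85--121; arXiv:1108.4518.

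\bibitem[IW3]{IW3} O. Iyama and M. Wemyss, \textit{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. \textbf{738} (2018), 149--202.

\bibitem[J]{J} P. J{\o}rgensen, \textit{Tropical friezes and the index in higher homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 23--49.

\bibitem[LW]{LW} G. Leuschke and R. Wiegand, \textit{Cohen--Macaulay Representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem[P]{P} Y. Palu, \textit{Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier \textbf{58} (2008), 2221--2248.

\bibitem[T]{T} R. Tomonaga, \textit{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.

\bibitem[VdB]{VdB} M. Van den Bergh, \textit{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

\bibitem[Y]{Y} Y. Yoshino, \textit{Cohen--Macaulay Modules over Cohen--Macaulay Rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

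\end{thebibliography}

\end{document}
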